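\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\rep}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Nested cyclotomic cosets and the duals of two classes of narrow-sense BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang, Li and Wu determined which narrow-sense BCH codes of length $n=\frac{q^m-1}{q+1}$ or $n=\frac{q^m-1}{q-1}$ are dually-BCH codes, and found the largest coset leader modulo $n$. This paper gives short, self-contained proofs of their theorems. The main observation is that the defining set of a dually-BCH narrow-sense code cannot separate two nonzero cyclotomic cosets that span nested intervals. One short chain of such cosets from $1$ to $-1$ therefore handles all designed distances at once. The largest coset leader modulo $\frac{q^m-1}{q-1}$ is obtained from the cycle lemma with no case distinction. The parameters of the associated codes and the lower bounds on the dual distances are also recovered.
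\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $n$ be coprime to $q$, and fix a primitive $n$-th root of unity $\beta$ over $\gf(q)$. A \emph{cyclic code} of length $n$ is an ideal of $\gf(q)[X]/(X^n-1)$. Its \emph{defining set} consists of those $i\in\mathbb{Z}_n=\{0,\dots,n-1\}$ for which $\beta^i$ is a root of the generator polynomial. This set is a union of \emph{cyclotomic cosets} $C_i=\{iq^j \bmod n: j\ge 0\}$. The least element of a coset is its \emph{leader}, and $\delta_1$ denotes the largest leader modulo $n$.

For $2\le\delta\le n$, the cyclic code with defining set $C_b\cup\dots\cup C_{b+\delta-2}$ is a \emph{BCH code} with \emph{designed distance} $\delta$. When $b=1$ it is called \emph{narrow-sense} and written $\C_{(q,n,\delta)}$. These codes go back to \cite{H59,BR60}. Following Gong, Ding and Li \cite{GDL}, a BCH code is \emph{dually-BCH} if its Euclidean dual is a BCH code with respect to the same $\beta$.

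The narrow-sense dually-BCH codes of primitive length and of length $\frac{3^m-1}{2}$ were described in \cite{GDL}. Wang, Wang, Li and Wu \cite{WWLW} then treated, for $m\ge4$, the lengths $\frac{q^m-1}{q+1}$ ($m$ even) and $\frac{q^m-1}{q-1}$ ($q\ge3$). Their main result is that $\C_{(q,n,\delta)}$ is dually-BCH exactly when $\delta>\delta_1$, except that $\delta=2$ and $\delta=\delta_1$ must be added when $n=\frac{q^4-1}{q+1}$ and $q\ge3$. They also computed $\delta_1$, which settled a conjecture of \cite{WLP} and extended results of \cite{LDXG,ZSK}. Their proofs cut the range of $\delta$ into pieces and find an obstruction on each piece. Their computation of $\delta_1$ modulo $\frac{q^m-1}{q-1}$ takes six lemmas.

Wang, Xiao and Zheng \cite{WXZ} extended the characterization to further lengths $\frac{q^m-1}{\lambda}$, quoting \cite{GDL,WWLW} for $\lambda=q-1$. Recently Pu, Liang and Liao \cite{PLL} gave a criterion, valid for every length, for a code not to be Galois dually-BCH. It asks for a witness in the defining set of the dual. They apply it to non-Euclidean inner products, dividing $\delta$ into three ranges.

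The aim of this paper is to prove the theorems of \cite{WWLW} in full by a simpler method. We replace witnesses that depend on $\delta$ by an equivalence relation on cosets that does not (Lemmas \ref{lem:nest} and \ref{lem:crit}). We have not met this device in earlier work. With it, the characterization for length $\frac{q^m-1}{q-1}$ takes one paragraph, includes $q=3$, and does not use the value of $\delta_1$. From the literature we assume only the two textbook facts recalled in Section \ref{sec:pre}.

Several ingredients are not new. The passage to $q$-adic words is standard, and the reduction \eqref{eq:J} below appears in \cite{GDL,WWLW}. Several of our test words occur in \cite{WWLW}, and words with small digits and a prescribed digit sum are used in \cite[Lemma IV.4]{PLL}. The proof of Lemma \ref{lem:minus} uses the rotation argument of the cycle lemma \cite{DM}. That lemma is a $q$-ary form of the theorem of Borel and Laubie \cite{BL} that the lower Christoffel word is the greatest Lyndon word with given letter counts.

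Section \ref{sec:pre} sets up the method. Sections \ref{sec:plus} and \ref{sec:minus} apply it to the two lengths, and Section \ref{sec:end} is a summary. Numbered statements of \cite{WWLW} refer to the arXiv version.

\section{Preliminaries}\label{sec:pre}

We use two facts from \cite[Chapter 7]{MS}. If a cyclic code has defining set $T$, then it has dimension $n-|T|$ and its dual has defining set $\mathbb{Z}_n\setminus(-T)$. If $T$ contains $r$ consecutive residues, then the minimum distance is at least $r+1$ (the BCH bound).

The following notation is fixed for the whole paper.
\begin{itemize}
\item $N=q^m-1$, $\lambda<N$ is a positive divisor of $N$, and $n=N/\lambda$.
\item $T=C_1\cup\dots\cup C_{\delta-1}$ and $T^\perp=\mathbb{Z}_n\setminus(-T)$ are the defining sets of $\C_{(q,n,\delta)}$ and of its dual.
\item $\Omega=\{\lambda,2\lambda,\dots,N-\lambda\}$. An integer $x\in\Omega$ is identified with its word $x_1x_2\cdots x_m$ of $q$-adic digits, the most significant first. The order on integers is then the lexicographic order on words.
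\item $\rep{u}{k}$ stands for $k$ consecutive copies of the block $u$.
\item $L(x)$ and $U(x)$ are the least and the greatest cyclic shift of $x$, and $I(x)$ is the interval $[L(x),U(x)]$.
\item $\overline{x}=N-x$. This word is obtained by replacing each digit $a$ of $x$ by $q-1-a$.
\end{itemize}

Multiplication by $q$ modulo $N$ shifts a word cyclically, and $\lambda(iq\bmod n)=\lambda iq\bmod N$. So for $0<i<n$ the set $\lambda C_i\subseteq\Omega$ consists of the shifts of $\lambda i$. Since $x\mapsto\overline{x}$ commutes with shifts and reverses order,
\begin{equation}\label{eq:reflect}
I(\overline{x})=[N-U(x),\,N-L(x)].
\end{equation}
As $\lambda\delta_1$ is the maximum of $L$ on $\Omega$, it follows that
\begin{equation}\label{eq:W}
\lambda\delta_1=N-W,\qquad\text{where } W=\min_{x\in\Omega}U(x),
\end{equation}
and that $|C_{\delta_1}|$ is the number of distinct shifts of $W$. The defining set of $\C_{(q,n,\delta_1)}$ omits only $C_0$ and $C_{\delta_1}$, so this code has parameters
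\begin{equation}\label{eq:par}
[\,n,\ |C_{\delta_1}|+1,\ d\ge\delta_1\,].
\end{equation}
(If $\delta_1=1$, the code is understood to be the whole space.)

A nonzero $i$ lies in $T^\perp$ if and only if the leader of $C_{n-i}$ is at least $\delta$. By \eqref{eq:reflect}, the set $S=\lambda(T^\perp\setminus\{0\})$ is therefore
\begin{equation}\label{eq:S}
S=\{x\in\Omega: U(x)\le N-\lambda\delta\}.
\end{equation}

Let $\sim$ be the smallest equivalence relation on $\Omega$ such that $x\sim y$ whenever $I(x)\subseteq I(y)$. It does not depend on $\delta$. By \eqref{eq:reflect}, $x\sim y$ implies $\overline{x}\sim\overline{y}$. The next lemma is the key step.

\begin{lemma}\label{lem:nest}
If $\C_{(q,n,\delta)}$ is dually-BCH, then $S$ is a union of classes of $\sim$. If moreover $S\neq\emptyset$, then $\lambda\in S$.
\end{lemma}

\begin{proof}
By hypothesis $T^\perp$ is the union of the cosets of a run of consecutive residues. We have $0\in T^\perp$, $C_0=\{0\}$ and $-1\notin T^\perp$, so the run contains $0$ but not $-1$. Hence it starts at $0$, and for some $J\ge1$
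\begin{equation}\label{eq:J}
T^\perp=C_0\cup\dots\cup C_{J-1},\quad\text{that is,}\quad S=\{x\in\Omega: L(x)<\lambda J\}.
\end{equation}
Let $I(x)\subseteq I(y)$. If $y\in S$, then $x\in S$ by \eqref{eq:S}. If $x\in S$, then $y\in S$ by \eqref{eq:J}. This proves the first claim. The second follows from \eqref{eq:J}, because $\lambda$ is the least element of $\Omega$.
\end{proof}

\begin{lemma}\label{lem:crit}
If $\delta>\delta_1$, then $\C_{(q,n,\delta)}$ is dually-BCH. The converse holds whenever there is an $x\in\Omega$ with $\lambda\sim x\sim\overline{x}$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:S}, $S$ is empty if and only if $\delta>\delta_1$. In that case $T^\perp=C_0$, which defines a BCH code.

Now suppose that the code is dually-BCH, that $S\ne\emptyset$, and that $x$ exists. Then $\lambda\sim x\sim\overline{x}\sim\overline{\lambda}$, so $\overline{\lambda}\in S$ by Lemma \ref{lem:nest}. This contradicts \eqref{eq:S}, since $\overline{\lambda}=N-\lambda>N-\lambda\delta$.
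\end{proof}

Words with $x\sim\overline{x}$ are easy to recognize.

\begin{lemma}\label{lem:run}
Let $1\le t<m$ with $\lambda\mid q^t-1$, and put $r=\min\{t,m-t\}$. Suppose that $x\in\Omega$, read cyclically, has neither $r$ consecutive digits $0$ nor $r$ consecutive digits $q-1$. Then $x\sim q^t-1\sim\overline{x}$.
\end{lemma}

\begin{proof}
The endpoints of $I(q^t-1)$ are $\rep{0}{m-t}\rep{q-1}{t}$ and $\rep{q-1}{t}\rep{0}{m-t}$. A word that begins with neither $\rep{0}{m-t}$ nor $\rep{q-1}{t}$ lies between them. This applies to every shift of $x$ and of $\overline{x}$. So $I(q^t-1)$ contains both $I(x)$ and $I(\overline{x})$.
\end{proof}

\section{BCH codes of length $\frac{q^m-1}{q+1}$ and their duals}\label{sec:plus}

In this section $\lambda=q+1$ and $m\ge4$ is even. Let $h$ be the largest odd integer with $h\le m/2$. Thus $h=m/2$ if $m\equiv2\pmod 4$, and $h=m/2-1$ if $m\equiv0\pmod4$.

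\begin{lemma}\label{lem:plus}
We have
\[
\delta_1=\frac{(q-1)q^{m-1}-q^{m-1-h}-1}{q+1},\qquad
|C_{\delta_1}|=\begin{cases} m/2, & m\equiv2\pmod4,\\ m, & m\equiv0\pmod4.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $w=q^{m-1}+q^{m-1-h}$. Then $w\in\Omega$ because $h$ is odd, and $U(w)=w$ because $h\le m-h$.

Suppose that $x\in\Omega$ and $U(x)<w$. Then all digits of $x$ are $0$ or $1$, and any two ones are at cyclic distance at least $h+1\ge m/2$. So $x$ has either a single one, or exactly two ones at the even distance $h+1=m/2$. Hence $x\equiv\pm1$ or $\pm2\pmod{q+1}$, which is impossible as $q+1\ge3$. Thus $W=w$, and \eqref{eq:W} gives $\delta_1$.

A nontrivial shift fixes $w$ exactly when it exchanges the two ones. This happens only for the shift by $m/2$, and only if $h=m/2$. The value of $|C_{\delta_1}|$ follows.
\end{proof}

Together with \eqref{eq:par}, this proves \cite[Theorem 7]{WWLW}.

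\begin{theorem}\label{thm:parplus}
With $\delta_1$ as in Lemma \ref{lem:plus}, the code $\C_{(q,n,\delta_1)}$ has parameters $[n,\frac m2+1,d\ge\delta_1]$ if $m\equiv2\pmod4$, and $[n,m+1,d\ge\delta_1]$ if $m\equiv0\pmod4$.
\end{theorem}

We turn to the minimum distance $d^\perp$ of the dual of $\C_{(q,n,\delta)}$.

\begin{theorem}\label{thm:dist}
For every $\delta$ we have $d^\perp\ge2$. Moreover:
\begin{enumerate}
\item[{\rm(1)}] If $2\le\delta\le q-1$, then $d^\perp\ge\frac{q^{m-1}+2q^{m-2}-1}{q+1}+1$.
\item[{\rm(2)}] If $t$ is even, $2\le t\le m-2$ and $2\le\delta\le\frac{q^{t+1}+2q^t-1}{q+1}$, then $d^\perp\ge\frac{q^{m-t}-1}{q+1}+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The residues $0,1,\dots,n-\max T-1$ lie in $T^\perp$. So the BCH bound gives $d^\perp\ge n-\max T+1\ge2$, and it remains to bound $\max T$.

(1) For $1\le i\le q-2$ the word $\lambda i$ is $\rep{0}{m-2}\rep{i}{2}$, and its greatest shift is $\lambda iq^{m-2}$. Hence $\max T\le(q-2)q^{m-2}$, which gives the stated bound.

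(2) Let $x\in\Omega$ satisfy $U(x)>q^m-q^{m-t}=\rep{q-1}{t}\rep{0}{m-t}$. Then $U(x)$ is $\rep{q-1}{t}$ followed by a nonzero word $v$. As $q+1$ divides $q^t-1$, it divides $v$, so $v$ has at least two nonzero digits. Thus $x$ has $t$ digits $q-1$ and at least two further nonzero digits. It follows that
\[
L(x)\ge\rep{0}{m-t-2}\,11\,\rep{q-1}{t}=q^{t+1}+2q^t-1\ge\lambda\delta,
\]
so $x\notin\lambda T$. Hence $\lambda\max T\le q^m-q^{m-t}$, which gives the stated bound.
\end{proof}

\begin{remark}
Theorem \ref{thm:dist} contains \cite[Theorem 16]{WWLW}, where $t$ is even as in the lemma from which that theorem is derived. The binary bound there and the second bound for $q>2$ are part (2). The third is part (2) with $t+2$ in place of $t$. Part (1) exceeds the first bound by one. For $(q,m,\delta)=(3,4,2)$ it gives $12$, the true value reported in \cite[Example 17]{WWLW}.
\end{remark}

The next theorem combines \cite[Theorems 19 and 20]{WWLW}.

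\begin{theorem}\label{thm:plus}
Let $n=\frac{q^m-1}{q+1}$ with $m\ge4$ even, let $2\le\delta\le n$, and let $\delta_1$ be as in Lemma \ref{lem:plus}.
\begin{enumerate}
\item[{\rm(1)}] If $q=2$ or $m\ge6$, then $\C_{(q,n,\delta)}$ is dually-BCH if and only if $\delta>\delta_1$.
\item[{\rm(2)}] If $q\ge3$ and $m=4$, then $\C_{(q,n,\delta)}$ is dually-BCH if and only if $\delta=2$ or $\delta\ge\delta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a word \emph{sparse} if its digits are $0$ or $1$ and no two ones are cyclically adjacent. We have $I(\lambda)=[\lambda,\,11\rep{0}{m-2}]$, so every sparse $x\in\Omega$ satisfies $I(x)\subseteq I(\lambda)$, and hence $x\sim\lambda$.

\noindent{\bf Case 1:} $q=2$. If $m=4$, then $\delta_1=1<\delta$ and Lemma \ref{lem:crit} applies. Let $m\ge6$. Choose $k\in\{0,1,2\}$ with $k\equiv m/2\pmod 3$, and put $j=m/2-2k$, which is positive. The word
\[
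x=\rep{01}{j}\rep{0001}{k}
\]
has length $m$ and is a sum of $j+k=m/2-k$ powers of $4$. So $3\mid x$ and $x\in\Omega$. It is sparse, whence $\lambda\sim x$. It has no four consecutive zeros, and for $m=6$ it is $010101$. So Lemma \ref{lem:run} with $t=4$ gives $x\sim\overline{x}$. Now apply Lemma \ref{lem:crit}.

In the other two cases $q\ge3$, and we take $x=\rep{1}{m}$. This word is in $\Omega$ because $m$ is even. Lemma \ref{lem:run} with $t=2$ gives
\begin{equation}\label{eq:ones}
x\sim q^2-1\sim\overline{x}.
\end{equation}

\noindent{\bf Case 2:} $q\ge3$ and $m\ge6$. The word $z=q^3+1\in\Omega$ is sparse. Each of its shifts exceeds $q^2$ and begins with a digit less than $q-1$, so $I(z)\subseteq I(q^2-1)$. Hence $\lambda\sim z\sim q^2-1$. By \eqref{eq:ones} we get $\lambda\sim x\sim\overline{x}$, and Lemma \ref{lem:crit} applies.

\noindent{\bf Case 3:} $q\ge3$ and $m=4$. Here $W=1100$ is a shift of $\lambda=0011$, and $x=W+\lambda$.

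Suppose that the code is dually-BCH and $\delta\ge3$. Since $I(x)=\{1111\}\subseteq[0022,2200]=I(2\lambda)$, we have $x\sim\overline{x}\sim\overline{2\lambda}$. By \eqref{eq:S}, $\overline{2\lambda}\notin S$, so $x\notin S$ by Lemma \ref{lem:nest}. This says that $W+\lambda>N-\lambda\delta$, which by \eqref{eq:W} means $\delta\ge\delta_1$.

Conversely, $\delta>\delta_1$ is covered by Lemma \ref{lem:crit}. Since $\overline{W}$ is a shift of $\overline{\lambda}$, we have $C_{\delta_1}=-C_1$. So $T^\perp=C_0\cup C_1$ for $\delta=\delta_1$, and $T^\perp=\mathbb{Z}_n\setminus C_{\delta_1}=C_0\cup\dots\cup C_{\delta_1-1}$ for $\delta=2$. Both sets define BCH codes.
\end{proof}

\begin{example}
Let $q=2$ and $m=8$, so $n=85$. The cosets $C_1$, $C_7$, $C_5$, $-C_7$, $-C_1$ span the intervals
\[
[1,64]\supseteq[7,56]\subseteq[5,80]\supseteq[29,78]\subseteq[21,84].
\]
This one chain excludes every $\delta\le\delta_1=37$.
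\end{example}

\section{BCH codes of length $\frac{q^m-1}{q-1}$ and their duals}\label{sec:minus}

The case treated in \cite{WWLW} is $\lambda=q-1$ with $q\ge3$. Our arguments use only that $\lambda\ge2$ divides $q-1$, so we assume just this, together with $m\ge2$. A word is then divisible by $\lambda$ if and only if its digit sum is.

\begin{lemma}\label{lem:minus}
We have
\[
\delta_1=\frac1\lambda\Bigl(q^m-1-\sum_{t=1}^{\lambda}q^{\lceil mt/\lambda\rceil-1}\Bigr),\qquad |C_{\delta_1}|=\frac{m}{\gcd(m,\lambda)}.
\]
\end{lemma}

\begin{proof}
Extend each word $x$ periodically and put $P_x(j)=x_1+\dots+x_j$ for $j\ge0$. The left shift of $x$ by $i$ places has partial sums $P_x(i+j)-P_x(i)$. If $P_x(j)\ge P_y(j)$ for all $j$, then $x\ge y$, as one sees at the first digit where the words differ.

Let $w=\sum_{t=1}^{\lambda}q^{\lceil mt/\lambda\rceil-1}$. This sum has fewer than $q$ terms, so no carry occurs. Hence $w$ has digit sum $\lambda$ and lies in $\Omega$. For $0\le j\le m$, the $t$-th term contributes to the first $j$ digits if and only if $mt/\lambda>m-j$, that is, $\lambda-t<\lambda j/m$. Counting these $t$ gives
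\begin{equation}\label{eq:P}
P_w(j)=\lceil\lambda j/m\rceil,
\end{equation}
and this extends to all $j\ge0$ by periodicity. Since $\lceil a+b\rceil-\lceil a\rceil\le\lceil b\rceil$, no shift of $w$ exceeds $w$. Thus $U(w)=w$.

Now let $x\in\Omega$ have digit sum $s$, so that $s\ge\lambda$. Choose $i$ to minimize the periodic function $P_x(i)-si/m$. Then for all $j\ge0$,
\[
P_x(i+j)-P_x(i)\ge sj/m\ge\lambda j/m .
\]
The left side is an integer, so it is at least $P_w(j)$. Hence $U(x)\ge w$. Therefore $W=w$, and \eqref{eq:W} gives $\delta_1$.

Finally, let $1\le i\le m$. The shift by $i$ fixes $w$ if and only if $P_w(i+j)-P_w(i)=P_w(j)$ for all $j$. By \eqref{eq:P} this holds when $m\mid\lambda i$. Conversely, taking $j=m-i$ gives $\lceil\lambda i/m\rceil=\lfloor\lambda i/m\rfloor$, so $m\mid\lambda i$. The least such $i$ is $m/\gcd(m,\lambda)$.
\end{proof}

For $\lambda=q-1$, separating the term $t=q-1$ gives the form of $\delta_1$ found in \cite[Proposition 27]{WWLW}. With \eqref{eq:par} we obtain \cite[Theorem 30]{WWLW}.

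\begin{theorem}\label{thm:parminus}
Let $q\ge3$ and $n=\frac{q^m-1}{q-1}$. Then
\[
\delta_1=q^{m-1}-1-\frac{\sum_{t=1}^{q-2}q^{\lceil\frac{mt}{q-1}\rceil-1}-q+2}{q-1},
\]
and $\C_{(q,n,\delta_1)}$ has parameters $\bigl[n,\ \frac{m}{\gcd(m,q-1)}+1,\ d\ge\delta_1\bigr]$.
\end{theorem}

The case $\lambda=q-1$ of the last theorem of this section is \cite[Theorem 33]{WWLW}.

\begin{theorem}\label{thm:minus}
Let $n=\frac{q^m-1}{\lambda}$, where $m\ge4$ and $\lambda\ge2$ divides $q-1$. Let $2\le\delta\le n$, and let $\delta_1$ be as in Lemma \ref{lem:minus}. Then $\C_{(q,n,\delta)}$ is dually-BCH if and only if $\delta>\delta_1$.
\end{theorem}

\begin{proof}
Let $x=\rep{1}{m-1}\,c$, where the digit $c\in\{0,\dots,\lambda-1\}$ makes the digit sum divisible by $\lambda$. Then $x\in\Omega$. Every digit of $x$ is less than $\lambda$, so $I(x)\subseteq[\lambda,\lambda q^{m-1}]=I(\lambda)$ and $\lambda\sim x$. The word $x$ has at most one digit $0$ and no digit $q-1$, so Lemma \ref{lem:run} with $t=2$ gives $x\sim\overline{x}$. Now apply Lemma \ref{lem:crit}.
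\end{proof}

\begin{example}
Let $q=3$, $m=5$ and $\lambda=2$, so $n=121$. Then $W=10100$ in base $3$, and $\delta_1=76$. The proof uses $x=11110$, which corresponds to the coset $C_{20}$. The cosets $C_1$, $C_{20}$, $C_4$, $-C_{20}$, $-C_1$ span
\[
[1,81]\supseteq[20,60]\subseteq[4,108]\supseteq[61,101]\subseteq[40,120].
\]
\end{example}

\begin{remark}
The statements for proper divisors $\lambda$ of $q-1$ are not new. The dually-BCH property for these lengths is characterized in \cite{WXZ}. The formula for $\delta_1$ is recorded in \cite[Lemma II.3]{PLL}, where it is quoted from an earlier paper whose proof we have not examined.
\end{remark}

\section{Conclusion}\label{sec:end}

All the theorems of \cite{WWLW} have been derived from the least and the greatest cyclic shift of a $q$-adic word.
\begin{itemize}
\item The characterizations of dually-BCH codes (Theorems \ref{thm:plus} and \ref{thm:minus}) follow from Lemma \ref{lem:nest} and a few explicit words, none of which depends on $\delta$.
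\item The largest coset leaders and the code parameters (Theorems \ref{thm:parplus} and \ref{thm:parminus}) follow from minimizing the greatest shift. No list of coset leaders modulo $q^m-1$ is needed.
\item The bounds on the dual distance (Theorem \ref{thm:dist}) follow from estimating the largest element of the defining set.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BL} J.-P. Borel, F. Laubie, Quelques mots sur la droite projective r\'eelle, J. Th\'eor. Nombres Bordeaux 5 (1993) 23--51.

\bibitem{BR60} R. C. Bose, D. K. Ray-Chaudhuri, On a class of error correcting binary group codes, Information and Control 3 (1960) 68--79.

\bibitem{DM} A. Dvoretzky, Th. Motzkin, A problem of arrangements, Duke Math. J. 14 (1947) 305--313.

\bibitem{GDL} B. Gong, C. Ding, C. Li, The dual codes of several classes of BCH codes, IEEE Trans. Inf. Theory 68 (2) (2022) 953--964.

\bibitem{H59} A. Hocquenghem, Codes correcteurs d'erreurs, Chiffres 2 (1959) 147--156.

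\bibitem{LDXG} S. Li, C. Ding, M. Xiong, G. Ge, Narrow-sense BCH codes over $\gf(q)$ with length $n=\frac{q^m-1}{q-1}$, IEEE Trans. Inf. Theory 63 (11) (2017) 7219--7236.

\bibitem{MS} F. J. MacWilliams, N. J. A. Sloane, The Theory of Error-Correcting Codes, North-Holland, Amsterdam, 1977.

\bibitem{PLL} K. Pu, Z. Liang, Q. Liao, The $e$-Galois narrow-sense dually-BCH codes with length $\frac{q^r-1}{\lambda}$, arXiv:2612.43114.

\bibitem{WWLW} X. Wang, J. Wang, C. Li, Y. Wu, Two classes of narrow-sense BCH codes and their duals, arXiv:2210.08463.

\bibitem{WXZ} X. Wang, C. Xiao, D. Zheng, The duals of narrow-sense BCH codes with length $\frac{q^m-1}{\lambda}$, arXiv:2312.05474.

\bibitem{WLP} P. Wu, C. Li, W. Peng, On some cyclic codes of length $\frac{q^m-1}{q+1}$, Finite Fields Appl. 60 (2019) 101581.

\bibitem{ZSK} S. Zhu, Z. Sun, X. Kai, A class of narrow-sense BCH codes, IEEE Trans. Inf. Theory 65 (2019) 4699--4714.

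\end{thebibliography}

\end{document}
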